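# The optimal Lévy index for abruptly autofocusing circular Airy-Gaussian vortex beams in the fractional Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We develop an analytical theory of the autofocusing of circular Airy-Gaussian vortex beams under fractional diffraction with Lévy index (LI) $1\le\alpha\le2$. For beams whose Airy lobes are narrow in comparison with their envelope, we prove closed-form laws, with error estimates, for the global peak intensity, the focusing distance and the radius of the focal ring. They hold for any vorticity and for arbitrarily large rings. The LI which maximizes the peak intensity is determined by a cubic equation. For the beam in which simulations had revealed an unexplained maximum at $\alpha\approx1.4$, the equation yields $1.394$. This value is not universal: the optimum grows with the vorticity, tends to $1$ for large rings, and can be placed anywhere in $1<\alpha\le2$. The focal field of a split vortex pair is derived too.

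## 1. Introduction

Abruptly autofocusing beams keep a low intensity over most of their path, and then concentrate it in a small spot [1]. This property has been used for ablation [2] and for the transport of microparticles [3]; recent developments are surveyed in [4]. Under ordinary diffraction, the mechanism is the collapse of a ring-shaped caustic onto the axis [5], and the spectrum of the circular Airy beam is a Bessel function with a cubic chirp [6]. Goutsoulas and Efremidis [7] derived, by formal stationary-phase expansions, the position and height of the focus of zero-vorticity beams. A different problem, the optimal real pupil for vortex beams under Fresnel diffraction, was recently solved in [8].

The fractional Schrödinger equation (FSE), introduced by Laskin [9], brought into optics by Longhi [10] and realized in the temporal domain in [11], offers one more control parameter, the Lévy index (LI) $\alpha$. Trajectories of one-dimensional caustic beams in the FSE were analyzed by Colas [12]. For ring beams, the results known to us are numerical. Huang et al. [13] observed that the focal intensity is a non-monotonic function of $\alpha$. He et al. [14] studied circular Airy-Gaussian vortex (AGV) beams and located the maximum at $\alpha\approx1.4$, noting that it lacked a simple explanation. They also found no dependence of the focusing distance on the vorticity. The same value, $1.4$, was later reported for a nonlinear medium [15].

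To our knowledge, neither a formula for the optimal LI nor its dependence on the beam has been established. Both are obtained here for the linear FSE. The caustic picture is borrowed from [5,7,12], and the form of the spectrum from [6]. The new results are the focusing law for all values of LI and vorticity, the proof that it gives the *global* maximum of the intensity with a controlled error, and the solution of the resulting optimization problem.

The model is formulated in Section 2. The focusing law is proved and applied in Section 3. Section 4 deals with vortex pairs, and Section 5 summarizes the findings.

## 2. The model

Following [14], we consider the FSE

$$i\frac{\partial u}{\partial z}-\frac{1}{2kw_0^{2-\alpha}}(-\nabla_\perp^2)^{\alpha/2}u=0,\qquad 1\le\alpha\le2, \tag{1}$$

where $k$ is the carrier wavenumber and $w_0$ is a fixed length. In polar coordinates, the input is

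$$u|_{z=0}=A_0\,\mathrm{Ai}\Big(\frac{r_0-r}{bw}\Big)\exp\Big[d\,\frac{r_0-r}{bw}-\frac{(r_0-r)^2}{w^2}\Big]\Big(\frac rw\Big)^me^{im\phi}. \tag{2}$$

Here $A_0>0$ is the amplitude, $r_0$ the ring's radius, $w$ the Gaussian width, $b>0$ the distribution factor, $d\ge0$ the truncation factor, and $m=0,1,2,\dots$ the vorticity. The quantity of interest is the global peak intensity,

$$I(\alpha)=\sup_{r,\phi,\;z\ge0}|u|^2 .$$

We define

$$\varepsilon=\max(b,d),\qquad R=\frac{r_0}{bw},\qquad D=dR,\qquad \Gamma=\frac{r_0^2}{w^2},\qquad a=\varepsilon R=\max(D,\sqrt\Gamma).$$

The small parameter $\varepsilon$ is the ratio of the Airy scale $bw$ to the envelope's width $L=bw/\varepsilon$. We assume $a\ge a_0$ for a fixed $a_0\in(0,1]$; if $r_0\ge w$, one may take $a_0=1$. No upper bound is imposed on $a$. It is convenient to replace LI by

$$\sigma=\frac{\alpha-1}{3-\alpha}\in[0,1],\qquad \alpha=\frac{1+3\sigma}{1+\sigma}.$$

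In the proofs, lengths are measured in units of $L$, and

$$x=r-a,\qquad \Lambda=\varepsilon^{-3/2},\qquad \delta=d/\varepsilon,\qquad \beta=b/\varepsilon,$$

so that $\max(\delta,\beta)=1$. The solution of Eqs. (1) and (2) is

$$u=A_0\Big(\frac{r_0}{w}\Big)^me^{im\phi}\int_0^\infty H(q)J_m(qr)e^{-i\tau q^\alpha}q\,dq,\qquad \tau=\frac{z}{2kw_0^{2-\alpha}L^\alpha}, \tag{3}$$

$$H(q)=\int_0^\infty U(r)J_m(qr)\,r\,dr,\qquad U=\mathrm{Ai}(-x/\varepsilon)\,(r/a)^me^{-\delta x-\beta^2x^2}.$$

We also put $q=\Lambda p$, $\nu=\Lambda r$ and $t=\tau\Lambda^{\alpha-1}$. Throughout, $\varepsilon$ is sufficiently small. Constants $C,c>0$, and those implied by $O(\cdot)$, may depend on $m$, $a_0$ and the thresholds fixed below, but not on $\varepsilon,a,\delta,\beta,\alpha$.

Finally, $|\mathrm{Ai}|$ has a unique global maximum $\mathcal A=0.5357$, at $\xi_1=-1.0188$. On $[0,\infty)$, $|J_m|$ has a unique global maximum $j_m$, at its first peak $\zeta_m$ (with $\zeta_0=0$, $\zeta_1=1.841$). Both maxima are nondegenerate. These and other standard properties of the special functions may be found in [16].

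## 3. Analytical results

### 3.1. The self-focusing law of the AGV beams

Let

$$G(\sigma)=\sigma^{1/2}(1+\sigma)^{2m+5/3}e^{-2D\sigma-2\Gamma\sigma^2},\qquad I_0=2^{1/3}\pi\mathcal A^2j_m^2A_0^2\Big(\frac{r_0}{w}\Big)^{2m}R^{3/2}, \tag{4}$$

and, in physical units,

$$K=\frac{\sqrt{\sigma r_0}}{(bw)^{3/2}},\qquad z_c=\frac{4kw_0^{2-\alpha}r_0}{\alpha(3-\alpha)K^{\alpha-1}}. \tag{5}$$

**Theorem 1.** *(a) As $\varepsilon\to0$, uniformly in $1\le\alpha\le2$ and $a\ge a_0$,*

$$I(\alpha)=I_0\big[G(\sigma)+o(1)\max_{[0,1]}G\big]. \tag{6}$$

*(b) Fix $\eta\in(0,1)$, and let $\eta\le a\sigma\le1/\eta$. Then*

$$I(\alpha)=I_0\,G(\sigma)\,[1+O(\varepsilon)]. \tag{7}$$

*The supremum is attained, and every point $(r_f,z_f)$ at which it is attained satisfies*

$$Kr_f=\zeta_m+O(\varepsilon^{1/2}),\qquad z_f=z_c\Big[1+\frac{|\xi_1|(3-\alpha)^{4/3}+O(\varepsilon^{1/2})}{2R}\Big]. \tag{8}$$

The condition in (b) is automatic if $D$, $\Gamma$ and $\alpha>1$ are fixed. For $\alpha=2$ and $m=0$, Eq. (7) agrees with the formal estimate of [7].

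The theorem has a simple meaning in terms of rays. The ray with wavenumber $p$ starts at radius $a+p^2$ and moves as $r=a+p^2-\alpha tp^{\alpha-1}$. In physical units, the envelope of these rays is

$$r=r_0\big[1-(z/z_c)^{2/(3-\alpha)}\big].$$

The ray which touches this caustic on the axis starts at $r=r_0(1+\sigma)$. Thus *LI selects the annulus of the input which feeds the focus*. As $\alpha$ grows, this annulus moves outward, where the circumference and the local wavenumber are larger, but the envelope is weaker. The competition of these factors produces the maximum of $G$.

### 3.2. Derivation of the law

Let $\chi(x)$ be a smooth cutoff, equal to $0$ for $x\le-a_0/2$ and to $1$ for $x\ge-a_0/4$. Put

$$B(x)=\chi(x)(1+x/a)^{m+1/2}e^{-\delta x-\beta^2x^2},\qquad \theta_m=(2m+1)\pi/4 .$$

Since $\max(\delta,\beta)=1$ and $a\ge a_0$, the function $B$ and all its derivatives decay faster than any power, uniformly in the parameters. We first split the field into converging and diverging waves.

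**Lemma 1.** *Uniformly in $r$, $z$ and $\alpha$,*

$$u=A_0\Big(\frac{r_0}{w}\Big)^m\Big(\frac{a\Lambda}{2\pi}\Big)^{1/2}e^{im\phi}\big[e^{-i\theta_m}W_++e^{i\theta_m}W_-+O(\varepsilon)\big], \tag{9}$$

*where*

$$W_\pm=\Lambda^{1/3}\int_0^\infty f(p)e^{i\Lambda\Phi_\pm(p)}dp,\qquad f=p^{1/2}B(p^2)J_m(\nu p),\qquad \Phi_\pm=\pm\Big(ap+\frac{p^3}{3}\Big)-tp^\alpha .$$

*Proof.* The main terms of (9) result from replacing $H$ in (3) by

$$H_0(q)=\varepsilon\Big(\frac{2a}{\pi q}\Big)^{1/2}B(p^2)\cos\Big[\Lambda\Big(ap+\frac{p^3}{3}\Big)-\theta_m\Big].$$

As $|J_m|\le1$ and $\varepsilon\Lambda^{1/2}=\varepsilon^{1/4}$, it suffices to show that

$$\int_0^\infty|H-H_0|\,q\,dq\le Ca^{1/2}\varepsilon^{1/4}. \tag{10}$$

*The inner part.* Write $(1-\chi)U=(r/a)^mg(r)$. By the decay of Ai at positive arguments, $g$, $g'$ and $g''$ are $O(e^{-c\Lambda-|x|})$. The Bessel operator $\partial_r^2+r^{-1}\partial_r-m^2r^{-2}$ maps this part of $U$ into $(r/a)^m[g''+(2m+1)g'/r]$, and it multiplies $J_m(qr)$ by $-q^2$. We use $|J_m(\zeta)|\le C\zeta^{-1/2}$, both directly and after two integrations by parts. The contribution to $H$ is then at most $Ca^{1/2}e^{-c\Lambda}\min(q^{-1/2},q^{-5/2})$, which complies with (10).

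*The outer part.* On the support of $\chi U$ we have $r\ge a/2$. The bound $|\mathrm{Ai}(-x/\varepsilon)|\le C\varepsilon^{1/4}|x|^{-1/4}$ gives

$$\int|\chi U|(r/a)^n\,dr\le C\varepsilon^{1/4}$$

for each fixed real $n$. Hence, for $q\le1$, both the transform of $\chi U$ and $H_0$ are $O(a^{1/2}\varepsilon^{1/4}q^{-1/2})$, which is sufficient. For $q\ge1$ we insert

$$J_m(\zeta)=\Big(\frac{2}{\pi\zeta}\Big)^{1/2}\mathrm{Re}\Big[e^{i(\zeta-\theta_m)}\Big(1+i\,\frac{4m^2-1}{8\zeta}\Big)\Big]+O(\zeta^{-5/2}).$$

The remainder contributes $O(a^{-3/2}\varepsilon^{1/4}q^{-5/2})$ to $H$, again in compliance with (10). The two explicit terms give

$$\Big(\frac{2a}{\pi q}\Big)^{1/2}\mathrm{Re}\Big\{e^{i(qa-\theta_m)}\Big(T[B]+i\,\frac{4m^2-1}{8qa}\,T\Big[\frac{B}{1+x/a}\Big]\Big)\Big\}, \tag{11}$$

where $T[B]=\int\mathrm{Ai}(-x/\varepsilon)B(x)e^{iqx}dx$.

Let $\hat B(\kappa)=\int Be^{-i\kappa x}dx$. The Fourier representation of Ai yields the exact identity

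$$T[B]=\frac{\varepsilon\,e^{i\Lambda p^3/3}}{2\pi}\int\hat B(\kappa)\,e^{ip^2\kappa+i\psi}\,d\kappa,\qquad \psi=\frac{p\kappa^2}{\Lambda}+\frac{\kappa^3}{3\Lambda^2}.$$

The $n$-th derivative of $(e^{i\psi}-1)\hat B$ has $L^1$ norm at most $C_n\Lambda^{-1}(1+p)^{\max(n,1)}$. For $p\ge1$, $n$ integrations by parts supply a factor $p^{-2n}$. Therefore, for all $p\ge0$,

$$T[B]=\varepsilon e^{i\Lambda p^3/3}\big[B(p^2)+O(\Lambda^{-1}(1+p)^{-2})\big],$$

and the same holds with $B/(1+x/a)$ in place of $B$. Thus (11) differs from $H_0$ by

$$O\big(\varepsilon a^{1/2}q^{-1/2}(\Lambda^{-1}+q^{-1})(1+p)^{-2}\big).$$

The integral of this bound with weight $q\,dq$ is $O(a^{1/2}\varepsilon\Lambda^{1/2})$, which proves (10). ∎

Next we need van der Corput's lemma [17]. Suppose that $|\Phi^{(n)}|\ge\mu_0>0$ on an interval, where $n\ge2$, or $n=1$ and $\Phi'$ is monotonic. Then

$$\Big|\int fe^{i\Lambda\Phi}dp\Big|\le C_n(\Lambda\mu_0)^{-1/n}\|f\|, \tag{12}$$

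where $\|f\|$ is the supremum of $|f|$ plus the total variation of $f$ on that interval. The estimates below are uniform in $z$ and $\alpha$ because

$$\Phi_+'''=2+t\alpha(\alpha-1)(2-\alpha)p^{\alpha-3}\ge2,\qquad \Phi_-''\le-2p. \tag{13}$$

**Lemma 2.** *For all $\nu>0$, $|W_\pm|\le C\nu^{-1/2}$. For $\nu\le\nu_1$, with $\nu_1$ fixed, $W_-=O(\varepsilon)$.*

*Proof.* We may write $\zeta^{1/2}J_m(\zeta)=c_+(\zeta)e^{i\zeta}+c_-(\zeta)e^{-i\zeta}$ with $\|c_\pm\|<\infty$ on $(0,\infty)$. For $\zeta\ge1$ this follows from the asymptotics of the Hankel functions. For $\zeta<1$ take $c_\pm=\frac12\zeta^{1/2}J_m(\zeta)e^{\mp i\zeta}$.

Each $W_\pm$ then becomes a sum of two integrals whose amplitudes have norm $O(\nu^{-1/2})$. Their phases acquire linear terms, which do not affect (13). For $W_+$, apply (12) with $n=3$. For $W_-$, bound the integral over $p\le\Lambda^{-1/3}$ by its length times the supremum, and apply (12) with $n=2$ to the rest. This proves the first claim.

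If $\nu\le\nu_1$, then $\|f\|\le C$, while $-\Phi_-'\ge a_0$ is increasing. Hence (12) with $n=1$ gives $W_-=O(\Lambda^{-2/3})=O(\varepsilon)$. ∎

It remains to study $W_+$ near the axis. Write $\Phi=\Phi_+$, and define $s\ge0$ by $s^{3-\alpha}=t\alpha(\alpha-1)/2$. Then $\Phi''=2p-2s^{3-\alpha}p^{\alpha-2}$. If $s>0$, direct calculation gives

$$\Phi''(s)=0,\qquad \Phi'''(s)=2(3-\alpha),\qquad \mu\equiv\Phi'(s)=a-\frac{s^2}{\sigma}. \tag{14}$$

In this case we put $\xi=\mu/[\varepsilon(3-\alpha)^{1/3}]$.

**Lemma 3.** *Let $\nu\le\nu_1$, and fix $\gamma\in(0,1/2)$ and $M\ge1$.*

*(i) If $s\notin[\gamma,1/\gamma]$, then $|W_+|\le C(\gamma^{1/2}+\varepsilon^{1/4}\gamma^{-1/2})$, with $C$ independent of $\gamma$.*

*(ii) If $s\in[\gamma,1/\gamma]$ and $|\xi|\ge M$, then $|W_+|\le C_\gamma(M^{-1/4}+\varepsilon^{1/4})$, with $C_\gamma$ independent of $M$.*

*(iii) If $s\in[\gamma,1/\gamma]$ and $|\xi|\le M$, then, with a real bounded $Q$,*

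$$W_+=e^{i\Lambda\Phi(s)}\big[2\pi(3-\alpha)^{-1/3}f(s)\,\mathrm{Ai}(\xi)+i\varepsilon^{1/2}Q+O(\varepsilon)\big]. \tag{15}$$

*Proof.* By (13) and (14), $|\Phi''(p)|\ge2|p-s|$; this is also true for $s=0$. By (12) with $n=2$, the range $|p-s|\ge\ell$ therefore contributes at most $C\varepsilon^{1/4}\ell^{-1/2}$ to $W_+$.

(i) Take $\ell=\gamma$. On $|p-s|\le\gamma$ we have $\|f\|\le C\gamma^{1/2}$. This is due to the factor $p^{1/2}$ if $s<\gamma$, and to the decay of $B$ if $s>1/\gamma$. Apply (12) with $n=3$.

(ii) On $|p-s|\le\gamma/2$, each derivative of $\Phi$ of order three or higher is bounded in terms of $\gamma$. Thus $|\Phi'-\mu|\le C_\gamma(p-s)^2$ there. Take $\ell=\min\{\gamma/2,(|\mu|/2C_\gamma)^{1/2}\}$. On $|p-s|\le\ell$ we have $|\Phi'|\ge|\mu|/2$, and $\Phi'$ is monotonic on each side of $s$. This range contributes $O(1/|\xi|)$, and the rest contributes $O(\varepsilon^{1/4}+|\xi|^{-1/4})$.

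(iii) This is the case of two coalescing stationary points, cf. [18]. Let $\omega$ be a smooth cutoff supported in $(-\gamma/2,\gamma/2)$ and equal to $1$ on $[-\gamma/4,\gamma/4]$. Since $\mu=O(\varepsilon)$ and $\Phi'\ge\mu+(p-s)^2$, the part of $W_+$ with amplitude $[1-\omega(p-s)]f$ is $O(\varepsilon)$, by (12) with $n=1$.

In the remaining part put $p=s+hv$, with $h=\Lambda^{-1/3}=\varepsilon^{1/2}$. It becomes $e^{i\Lambda\Phi(s)}V(h)$, where

$$V(h)=\int F(hv)e^{iS}dv,\qquad S=(3-\alpha)^{1/3}\xi v+v^3\Psi(hv),$$

$$F(y)=\omega(y)f(s+y),\qquad \Psi(y)=\frac12\int_0^1(1-\vartheta)^2\,\Phi'''(s+\vartheta y)\,d\vartheta .$$

Now treat $h\in[0,1]$ as a free variable, keeping $F$, $\Psi$ and $\xi$ fixed. On the support of the integrand, $\partial_vS\ge v^2-C$, and the higher $v$-derivatives of $S$ are $O(1+|v|)$. Two differentiations in $h$ produce an amplitude which, together with its $v$-derivatives, is $O((1+|v|)^8)$. At large $|v|$, each integration by parts gains a factor $v^{-2}$, so five of them make the integrals converge absolutely and uniformly. Hence $V\in C^2[0,1]$, with uniformly bounded derivatives.

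At $h=0$ the phase is $S=(3-\alpha)^{1/3}\xi v+(3-\alpha)v^3/3$, so $V(0)$ is the first term in the bracket of (15). As this phase is odd in $v$,

$$V'(0)=\int\big[f'(s)v+if(s)\Psi'(0)v^4\big]e^{iS}dv$$

is purely imaginary. Taylor's formula gives (15). ∎

*Proof of Theorem 1.* Let $Y$ be the modulus of the bracket in (9), and put $p_c=(a\sigma)^{1/2}$. We call the set where $\nu\le\nu_1$ and case (iii) holds the *focal region*. Given any $Y_0>0$, choose successively $\nu_1$ large, $\gamma$ small, $M$ large and $\varepsilon$ small. By Lemmas 2 and 3, $Y\le Y_0$ everywhere outside the focal region.

Inside it, (14) gives $s^2=p_c^2(1-\mu/a)$, whence $f(s)=f(p_c)+O(\varepsilon)$. The correction $i\varepsilon^{1/2}Q$ in (15) is in quadrature with the main term, so

$$Y^2=4\pi^2(3-\alpha)^{-2/3}p_cB(p_c^2)^2\,J_m(\nu p_c)^2\,\mathrm{Ai}(\xi)^2+O(\varepsilon). \tag{16}$$

Since $3-\alpha=2/(1+\sigma)$, the maximum of the main term over $\nu$ and $\xi$ is

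$$Y_*^2=2^{4/3}\pi^2\mathcal A^2j_m^2E(a\sigma),\qquad E(y)\equiv a^{1/2}G(y/a)=y^{1/2}\Big(1+\frac ya\Big)^{2m+5/3}e^{-2\delta y-2\beta^2y^2}.$$

Multiplication by the squared prefactor of (9) turns $Y_*^2$ into $I_0G(\sigma)$, because $a^{3/2}\Lambda=R^{3/2}$. Uniformly in the parameters,

$$E(y)\le Cy^{1/2}e^{-y},\qquad\text{and}\qquad E(y)\ge c(\eta)>0\ \text{ for }\ \eta\le y\le1/\eta. \tag{17}$$

As $y=a_0$ lies in the admissible range $[0,a]$, $\max E$ is bounded above and below by positive constants.

Under the assumption of (b), $Y_*$ is bounded below, and we take $Y_0$ smaller than half of this bound. We may also take the focal region large enough to contain the point $\nu=\zeta_m/p_c$, $\xi=\xi_1$, which by (14) corresponds to some $t>0$. Then the supremum of $Y^2$ is attained in this compact region and equals $Y_*^2+O(\varepsilon)$. This proves (7).

If $a\sigma\notin[\eta,1/\eta]$, then $Y_*^2\le C\eta^{1/2}$ by (17), and $\sup Y^2\le\max\{Y_0^2,\,Y_*^2+O(\varepsilon)\}$. Since $\eta$ and $Y_0$ are arbitrary, this and (7) prove (6).

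At a point of maximum, (16) implies $J_m(\nu p_c)^2\mathrm{Ai}(\xi)^2\ge j_m^2\mathcal A^2-C\varepsilon$. By uniqueness and nondegeneracy of the two maxima,

$$\nu p_c=\zeta_m+O(\varepsilon^{1/2}),\qquad \xi=\xi_1+O(\varepsilon^{1/2}).$$

In physical units, $\nu p_c=Kr$. Finally, the definitions of $s$ and $\xi$ give

$$t=\frac{2a\,p_c^{1-\alpha}}{\alpha(3-\alpha)}\Big[1-\frac{(3-\alpha)^{1/3}\xi}{R}\Big]^{(3-\alpha)/2}. \tag{18}$$

The factor in front of the bracket corresponds to $z=z_c$. Expanding the bracket and using $1/R\le\varepsilon/a_0$, we obtain (8). ∎

### 3.3. Control of the autofocusing by the Lévy index

**Theorem 2.** *If $2D+4\Gamma>m+4/3$, let $\sigma_*$ be the unique root in $(0,1)$ of*

$$\frac1{2\sigma}+\frac{2m+5/3}{1+\sigma}=2D+4\Gamma\sigma. \tag{19}$$

*Otherwise, let $\sigma_*=1$. Put $\alpha_*=(1+3\sigma_*)/(1+\sigma_*)$. For small $\varepsilon$, the peak intensity $I(\alpha)$ attains its maximum on $[1,2]$, and every maximizer satisfies*

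$$\alpha_{\rm opt}-1=(\alpha_*-1)\,[1+O(\varepsilon^{1/2})], \tag{20}$$

*uniformly in $a\ge a_0$.*

*Proof.* The function $\ln G$ is strictly concave. Its derivative is the difference of the two sides of (19), which tends to $+\infty$ as $\sigma\to0$ and equals $m+4/3-2D-4\Gamma$ at $\sigma=1$. Hence $\sigma_*$ is the unique maximizer of $G$.

By (6) and (17), there is a fixed $\eta$ such that $[\eta,1/\eta]$ contains $y_*=a\sigma_*$, as well as every $y=a\sigma$ for which $I(\alpha)\ge\frac12\sup I$. The joint maximization over $\alpha$, $r$ and $z$ is thus confined to a compact set, and the maximum is attained.

From $I(\alpha_{\rm opt})\ge I(\alpha_*)$ and (7) we get $\ln E(y_{\rm opt})\ge\ln E(y_*)-C\varepsilon$. On $[\eta,1/\eta]$ we have $(\ln E)''\le-\eta^2/2$. Since $y_*$ maximizes $E$ on $[0,a]$,

$$\ln E(y_{\rm opt})\le\ln E(y_*)-\frac{\eta^2}{4}(y_{\rm opt}-y_*)^2 .$$

Therefore $y_{\rm opt}=y_*[1+O(\varepsilon^{1/2})]$, and (20) follows from $\alpha-1=2\sigma/(1+\sigma)$. ∎

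The simulations of [14] used $m=1$, $b=0.1$, $d=0.2$ and $r_0=w$, that is, $D=2$ and $\Gamma=1$. Equation (19) then becomes

$$24\sigma^3+48\sigma^2-\sigma-3=0,\qquad \sigma_*=0.2454,\qquad \alpha_*=1.394 .$$

This reproduces the numerically observed $\alpha\approx1.4$ with no fitting parameter.

The comparison requires a caveat. The theorems are asymptotic, and the value $\varepsilon=0.2$ used in [14] is only moderately small. At this value the leading term of (7) overestimates the height of the peak: it gives a ratio of the focal and input peak intensities of about $19$, against about $11$ in [14]. The agreement for $\alpha_*$ is therefore closer than (20) guarantees.

### 3.4. Control by the distribution factor and the ring's radius

According to (5), $z_c\propto b^{3(\alpha-1)/2}$. Take $\alpha=1.4$, $w_0=w=r_0$ and $Z_R=kw^2/2$. Then the two explicit terms of (8) compare with the simulations as follows.

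| $b$ | $z_f/Z_R$ from Eq. (8) | $z_f/Z_R$ reported in [14] |
|---|---|---|
| 0.10 | 1.30 | 1.2–1.25 |
| 0.13 | 1.56 | 1.5 |

The optimum depends on $b$, $d$, $r_0$ and $w$ only through $D$ and $\Gamma$, and an interior optimum decreases with either of them. For large rings, $a\to\infty$, the second term of (19) is negligible in comparison with the first, and

$$\alpha_*-1\sim\frac{bw}{r_0\big(d+\sqrt{d^2+2b^2}\big)}\to0 .$$

Conversely, any prescribed $\alpha\in(1,2)$ can be made equal to $\alpha_*$. It suffices to fix a sufficiently small $\Gamma$ and solve the linear equation (19) for $D>0$. By Theorem 2, the true optimum tends to the prescribed value as $b\to0$ at these $D$ and $\Gamma$.

### 3.5. Beams with zero and higher vorticities

The vorticity is absent from both explicit terms for $z_f$ in (8). It can change the focusing distance only by a relative amount $O(\varepsilon^{1/2}/R)$, which accounts for the independence of $m$ observed in [14]. The focal radius $\zeta_m/K$ grows with $m$, as was also observed there.

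The optimal LI, by contrast, depends strongly on $m$, because the factor $r^m$ in (2) favors the outer annuli. For $D=2$ and $\Gamma=1$, Eq. (19) predicts:

| $m$ | 0 | 1 | 2 | 3 | 4 | $\ge7$ |
|---|---|---|---|---|---|---|
| $\alpha_*$ | 1.27 | 1.39 | 1.54 | 1.68 | 1.79 | 2 |

In general, the limiting intensity is maximized by fractional diffraction, rather than by the ordinary one, if and only if $m<2D+4\Gamma-4/3$.

## 4. The autofocusing of a split vortex pair

As in [14], we now replace the factor $(r/w)^me^{im\phi}$ in (2) by $(r^2e^{2i\phi}-\rho^2)/w^2$. This places two unit vortices at $r=\rho$, $\phi=0,\pi$. Fix $\rho/r_0\in(0,1]$, and define

$$P(\zeta,\phi)=(1+\sigma)^2J_2(\zeta)e^{2i\phi}+(\rho/r_0)^2J_0(\zeta).$$

**Theorem 3.** *If $\eta\le a\sigma\le1/\eta$, the peak intensity of the pair is*

$$I=2^{1/3}\pi\mathcal A^2A_0^2\Big(\frac{r_0}{w}\Big)^4R^{3/2}\sigma^{1/2}(1+\sigma)^{5/3}e^{-2D\sigma-2\Gamma\sigma^2}\max_{\zeta,\phi}|P|^2\,[1+O(\varepsilon^{1/2})]. \tag{21}$$

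*The focusing distance is given by (8), with $O(\varepsilon^{1/4})$ in place of $O(\varepsilon^{1/2})$. In the focal plane, at bounded $Kr$, the field is a nonzero constant times $P(Kr,\phi)+O(\varepsilon^{1/2})$. As $\varepsilon\to0$, its vortices nearest to the axis approach $\phi=\pm\pi/2$, $Kr=\zeta_v$, where $\zeta_v$ is the smallest positive root of*

$$(1+\sigma)^2J_2(\zeta)=(\rho/r_0)^2J_0(\zeta).$$

*Proof.* The field is $u_2-(\rho/w)^2u_0$, where $u_m$ is generated by (2). Outside the focal region, each term is estimated as in the proof of Theorem 1.

Inside it, we use (9) and (15). The quantities $s$, $\xi$ and $\Phi(s)$ do not depend on $m$. The value $B(p_c^2)$ depends on $m$ only through the factor $(1+\sigma)^m$, and $e^{-i\theta_2}=-e^{-i\theta_0}$. Hence the two terms combine into a common factor times

$$\mathrm{Ai}(\xi)P(Kr,\phi)+O(\varepsilon^{1/2}).$$

This gives (21). It also shows that $\xi=\xi_1+O(\varepsilon^{1/4})$ at a maximum, and (18) then yields the focusing distance.

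Between $\zeta=0$ and the first zero of $J_0$, the ratio $J_2/J_0$ increases from $0$ to $\infty$. So $P$ has exactly two zeros in this disk, at $\zeta=\zeta_v$ and $\phi=\pm\pi/2$. They are nondegenerate and have winding number $+1$. Invariance of the winding number under uniformly small perturbations completes the proof. ∎

Thus the axis of the pair at the focus is perpendicular to its initial direction, for every $\alpha>1$. This is the fractional counterpart of the Gouy rotation of vortex arrays [19]. For the parameters of [14] ($\rho=0.6r_0$, $D=2$, $\Gamma=1$), the leading term of (21) has a flat maximum near $\alpha=1.5$. Its value at $\alpha=1.4$, where the simulations placed the maximum, is lower by a few per cent.

## 5. Conclusion

We have proved asymptotic laws for the global peak intensity, the focusing distance and the focal radius of AGV beams in the linear FSE, and extended them to split vortex pairs. The non-monotonic dependence of the peak intensity on LI arises because the focus is fed by the input annulus of radius $2r_0/(3-\alpha)$. The optimal LI is given by Eq. (19), which yields $1.394$ for the beam simulated in [14]. The same equation shows how to move the optimum to any value in $(1,2]$, and tells when fractional diffraction is advantageous.

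Two problems remain open. One is the $O(\varepsilon)$ correction in Eq. (7), which is needed for accurate peak heights at moderate $\varepsilon$. The other is the shift of the optimum under the action of the Kerr nonlinearity [15].
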